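# A short proof of the intersection numbers of the twisted triality hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit and Van de Voorde determined how many lines of the naturally embedded hexagon $\mathsf T(q^3,q)$ can lie in a subspace of $\mathrm{PG}(7,q^3)$, and characterised the embedding by these numbers. We replace their dimension-by-dimension analysis with a $2\times2$ determinant and one counting formula. We also prove the characterisation, in every ambient dimension at least 7 and without assuming that the lines span a 7-space.

## 1. Introduction

Let $q$ be a prime power, $s=q^3$ and $K=\mathbb F_s$. Dimensions are projective. Let $\mathcal L$ be a set of lines of a projective space over $K$. For a subspace $U$, write $\mathcal L(U)$ for the set of members of $\mathcal L$ contained in $U$. Call $U$ *supported* if $\mathcal L(U)$ spans $U$. Consider the following properties.

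- **(Pt)** Every point is on $0$ or $q+1$ members of $\mathcal L$.
- **(Pl)** Every plane contains $0$, $1$ or $q+1$ members.
- **(Sd)** Every solid contains $0$, $1$, $q+1$ or $2q+1$ members.
- **(4d)** Every supported 4-space contains $q^2+q+1$ or $q^2+2q+1$ members.
- **(4d′)** Every 4-space contains at most $q^2+2q+1$ members.
- **(5d)** Every supported 5-space contains $q^3+1$, $q^3+q^2+q+1$, $q^3+2q^2+2q+1$ or $q^4+q+1$ members.
- **(6d)** Every supported 6-space contains $q^5+q^4+q+1$ or $q^5+q^4+q^3+q^2+q+1$ members.
- **(To)** $|\mathcal L|\le q^9+q^8+q^5+q^4+q+1$.

**Theorem A.** *The line set of the naturally embedded $\mathsf T(q^3,q)$ in $\mathrm{PG}(7,q^3)$ has all eight properties.*

**Theorem B.** *Let $n\ge7$. A non-empty set of lines of $\mathrm{PG}(n,q^3)$ satisfying (Pt), (Pl), (Sd), (4d′) and (To) is the line set of a naturally embedded $\mathsf T(q^3,q)$ in a 7-space.*

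### Previous work

Theorem A and the case $n=7$ of Theorem B are the main results of Petit and Van de Voorde [2]. I know of no other proof. Analogous results for the split Cayley hexagon are due to Thas and Van Maldeghem [5] and Ihringer [1].

As in [2], the last step in the proof of Theorem B is the following result.

**Theorem C** (Thas and Van Maldeghem [4]). *Suppose that the lines of a thick generalised hexagon of order $(s,t)$ are full lines of $\mathrm{PG}(d,s)$ and span that space. Suppose that the embedding is flat, that is, the lines through each point are coplanar. Then $d\le7$. If $d=7$, the hexagon is $\mathsf T(s,\sqrt[3]{s})$ and the embedding is natural.*

The statements in [2] say "regular" (flat and polarised) where we say "natural". The natural embedding is regular, and by Theorem C the two notions agree for $\mathsf T(q^3,q)$ in $\mathrm{PG}(7,q^3)$.

### What is new

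Most of [2] is devoted to Theorem A. That proof climbs through the dimensions in some thirty lemmas and corollaries, with case analyses that construct hexagons and heptagons. It uses distance-3-regularity, the classification of lax embeddings in [4], and the known sections of the split Cayley hexagon. Case by case, it finds that every hexagon point in a supported subspace lies on a hexagon line in that subspace.

We prove this last fact first, in all dimensions at once, by showing that it is a *linear* condition on the point (Lemma 2). Every intersection number then follows from one counting formula. Sections 2 and 3 contain the whole proof of Theorem A, and use none of the tools just listed. We do not need, and do not reprove, the identification in [2] of certain sections as split Cayley hexagons or Hermitian spreads.

Section 4 is a compressed form of the argument of [2] for Theorem B. In [2], Theorem C is applied with $d=7$ without checking that $\mathcal L$ spans a 7-space. Section 5 supplies this additional step. A reader who takes spanning as a hypothesis can omit it.

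## 2. Ideal points

Let $\Gamma$ be a generalised hexagon of order $(s,q)$. Thus lines have $s+1$ points, points are on $q+1$ lines, and the incidence graph has diameter 6 and girth 12. Distances are measured in this graph, and elements at distance 6 are *opposite*. A non-backtracking path of length at most 6 is a shortest path. A point $x$ and a line $L$ are joined by a unique shortest path, whose last point is the *projection* of $x$ onto $L$. Projection is a bijection between the point sets of two opposite lines.

Assume that the lines of $\Gamma$ form a set $\mathcal L$ of lines of a projective space over $K$, and that the lines through each point $x$ span a plane $\pi_x$. Unless qualified, "line" and "collinear" refer to $\Gamma$.

A point $x$ of $\Gamma$ is *ideal* for a subspace $U$ if $\pi_x\subseteq U$. This holds as soon as two lines through $x$ lie in $U$. If $U$ has ideal points, its *width* is the largest distance between two of them, so it is $0$, $2$, $4$ or $6$.

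**Lemma 1.** *Let $U$ be a subspace.*

(a) *The shortest path from an ideal point to a line of $\mathcal L(U)$ consists of ideal points and lines of $\mathcal L(U)$.*

(b) *If $U$ has width 6, all lines of $\mathcal L(U)$ carry the same number $k+1\ge2$ of ideal points, and*
$$|\mathcal L(U)|=(q+1)(1+kq+k^2q^2).$$
*The three terms count the lines at distance 1, 3 and 5 from any ideal point.*

(c) *Suppose $U$ has width 4. Let $y,z$ be ideal points at distance 4, and let $x$ be collinear with both. Then $x$ is ideal, and every line of $\mathcal L(U)$ is within distance 3 of $x$.*

*Proof.* (a) In the longest case the path is $x,xy,y,yz,z,L$. Here $y\in\pi_x\subseteq U$ and $z\in L\subseteq U$. So all three lines lie in $U$, and $y,z$ are ideal. Shorter paths are treated in the same way.

(b) By (a), projection matches the ideal points on two opposite lines of $\mathcal L(U)$. Let $x,x'$ be opposite ideal points. Each line through $x$ has a second ideal point, the projection of $x'$. It is also opposite all but one of the $q+1\ge3$ lines through $x'$. Hence all lines through $x$ carry the same number of ideal points.

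Let $y$ be an ideal point collinear with $x$. A line through $x'$ opposite $xy$ has at least two ideal points, and one of them is opposite $y$. So the same argument applies at $y$. By the connectedness in (a), the number is constant on $\mathcal L(U)$. Counting the paths in (a) gives the formula.

(c) The point $x$ is on the lines $xy,xz\subseteq U$, so it is ideal. Suppose a line of $\mathcal L(U)$ is at distance 5 from $x$. The projection $v$ of $x$ onto it is ideal and at distance 4 from $x$. The path from $x$ to $v$ avoids one of $xy,xz$. So $v$ is opposite $y$ or $z$, a contradiction. ∎

## 3. Proof of Theorem A

### 3.1 The natural embedding

Let $V=K^8$ have basis $e_0,\dots,e_7$, and let $\sigma$ generate $\mathrm{Gal}(K/\mathbb F_q)$. For $x\in V$ put $x'=(x_0,x_1,x_2)$ and $x''=(x_4,x_5,x_6)$. Let $\perp$ be the polarity of the quadric $Q(x)=x'\cdot x''+x_3x_7=0$. Put
$$
\begin{aligned}
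\mathcal T(x,y,z)={}&\det(x',y',z')+\det(x'',y'',z'')-x_3y_3z_3-x_7y_7z_7\\
&+\sum_{\text{cyclic in }x,y,z}\big(x_3\,(y''\cdot z')+x_7\,(y'\cdot z'')\big),\\
f(x,y,z)={}&\mathcal T(x,y^\sigma,z^{\sigma^2}).
\end{aligned}
$$
The points of $\mathsf T=\mathsf T(q^3,q)$ are the points $x$ of the quadric with $f(x,x,V)=0$. Its line set $\mathcal L$ consists of the lines $L$ of the quadric with $f(L,L,V)=0$.

We use three classical facts, all of which are also used in [2]. See [6] and [7, §2.4], and [8, §4.6] for the group.

- **(N1)** $\mathsf T$ is a generalised hexagon of order $(q^3,q)$ spanning $\mathrm{PG}(7,q^3)$. The lines through each point span a plane.
- **(N2)** Two points of $\mathsf T$ are orthogonal if and only if they are not opposite.
- **(N3)** The group ${}^3D_4(q)$ acts linearly on $V$, preserves $Q$ and $f$, and is transitive on the points of $\mathsf T$.

By (N2), for a point $x$ of $\mathsf T$, the lines in the hyperplane $x^\perp$ are those within distance 3 of $x$. The ideal points of $x^\perp$ are those within distance 2 of $x$.

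For $x,y\in\langle e_0,e_5,e_6\rangle$ we have $\mathcal T(x,y,z)=(x_5y_6-x_6y_5)z_4$. So the $q+1$ lines through $e_0$ are
$$\langle e_0,\lambda e_5+\mu e_6\rangle,\qquad(\lambda:\mu)\in\mathrm{PG}(1,q).$$

### 3.2 The key lemma

**Lemma 2.** *Let $x$ be a point of $\mathsf T$ in a subspace $U$. Then $x$ lies on a line of $\mathcal L(U)$ if and only if*
$$f(x,U^\perp,U^\perp)=0.\tag{1}$$
*Consequently, if $U$ is supported, every point of $\mathsf T$ in $U$ lies on a line of $\mathcal L(U)$.*

*Proof.* By (N3) we may take $x=e_0$. All $a,b\in U^\perp$ then have $a_4=b_4=0$, so
$$f(e_0,a,b)=(a_1b_2^\sigma-a_2b_1^\sigma)^\sigma.$$
Let $R=\{(a_1,a_2):a\in U^\perp\}$, a subspace of $K^2$. The line $\langle e_0,\lambda e_5+\mu e_6\rangle$ lies in $U$ exactly when $\lambda a_1+\mu a_2$ vanishes on $R$. So $e_0$ is on a line of $\mathcal L(U)$ exactly when $R\subseteq Kv$ for some $v\in\mathbb F_q^2$.

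If this holds, the determinant above vanishes. Conversely, suppose it vanishes, and take $b=a$. Then every vector of $R$ is proportional to its conjugate, and hence is a multiple of a vector in $\mathbb F_q^2$. In particular $R\ne K^2$, so $R$ has the required form.

Finally, (1) is linear in $x$, and it holds on every line of $\mathcal L(U)$. If these lines span $U$, it holds on all of $U$. ∎

Let $U$ be supported, and let $w$ be a non-ideal point on a line of $\mathcal L(U)$. Then $U'=\langle U,\pi_w\rangle$ is supported and has $U$ as a hyperplane. We call $U'$ the *extension of $U$ at $w$*.

For $L\in\mathcal L(U)$, let $m(L)$ be the number of points of $L$ that are ideal for $U'$ but not for $U$. Each such point is on exactly one line of $\mathcal L(U)$ and on $q$ new lines. Conversely, each line of $\mathcal L(U')\setminus\mathcal L(U)$ meets $U$ in one point, which is of this kind by Lemma 2. Therefore
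$$|\mathcal L(U')|=\sum_{L\in\mathcal L(U)}\big(1+q\,m(L)\big).\tag{2}$$

### 3.3 The count

**Proposition 3.** *Every non-empty supported subspace $U$ appears in the following table, where $(k,d)$ is one of $(1,5)$, $(q,6)$, $(q^3,7)$.*

| Width | Dimension | Number of lines |
|---|---|---|
| 6 | $d$ | $(q+1)(1+kq+k^2q^2)$ |
| 4 | $d-1$ | $(q+1)(1+kq)$ |
| 2 | $d-2$ | $1+(k+1)q$ |
| 0 | $2$ | $q+1$ |
| no ideal points | $1$, $3$, $5$ | $1$, $q+1$, $q^3+1$ respectively |

*Proof.* **Width 6.** Let $k$ be as in Lemma 1(b). If $k=q^3$, then $U$ contains all lines and is the whole space. Otherwise $U$ has an extension, of width 6 and with parameter $k'>k$. Put $u=kq$ and $v=k'q$. Then (2) reads
$$1+v+v^2=(1+u+u^2)(1+v-u),$$
that is, $(v-u)(v-u^2)=0$. So each extension squares $kq$. (This is the equality case of Thas's bound for subhexagons [3].) Extending until we reach the whole space gives $(kq)^{2^c}=q^4$, where $c=7-\dim U$. As $k\ge1$, the solutions are $(k,c)=(q^3,0),(q,1),(1,2)$.

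**Width 4.** Take $x,y,z$ as in Lemma 1(c), so that $U\subseteq x^\perp$. Call $x$ the *centre* of $U$. Choose $w$ collinear with $z$ and not on $xz$. It is opposite $y$, so it is not ideal, and the extension $U'$ at $w$ has width 6. Let its parameters be $(k,d)$.

Since $\pi_w\not\subseteq x^\perp$, we have $U=U'\cap x^\perp$. So $\mathcal L(U)$ consists of the $(q+1)(1+kq)$ lines of $\mathcal L(U')$ within distance 3 of $x$. Each line through $x$ carries $k+1$ ideal points of $U$.

**Width 2.** As there are no triangles, all ideal points lie on one line $L$. Let $x,y$ be two of them. By Lemma 1(a), every line of $\mathcal L(U)$ contains an ideal point, so $U\subseteq x^\perp\cap y^\perp$.

Extend at a point $w\notin L$ collinear with $x$. The extension $U'$ lies in $x^\perp$ and has $y,w$ as ideal points. So it has width 4 and centre $x$, with some parameters $(k,d)$. Since $\pi_w\not\subseteq y^\perp$, we have $U=U'\cap y^\perp$. Hence the $k+1$ ideal points of $U'$ on $L$ are ideal for $U$, and $|\mathcal L(U)|=1+(k+1)q$.

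**Width 0.** By Lemma 1(a), every line of $\mathcal L(U)$ contains the unique ideal point $x$. So $U=\pi_x$.

**No ideal points.** Put $N=|\mathcal L(U)|$. We may assume $N\ge2$. The lines of $\mathcal L(U)$ are pairwise disjoint. They are even pairwise opposite, since a line meeting two of them would lie in $U$. Extend at a point $w$ on one of them. The projection of $w$ onto another is ideal for the extension $U'$, so $U'$ has width 4 or 6. Let $k$ be its parameter.

Suppose $U'$ has width 4 and centre $x$. A line through $x$ is opposite no line of $\mathcal L(U')$. So each $L\in\mathcal L(U)$ is at distance exactly 3 from $x$, and $m(L)=1$. Now (2) gives $N=1+kq$. Two opposite lines cannot meet the same line through $x$, so $N\le q+1$. Hence $k=1$, $N=q+1$ and $\dim U=3$.

Suppose $U'$ has width 6. Then $m(L)=k+1$, and (2) gives
$$N(1+q+kq)=(q+1)(1+kq+k^2q^2).$$
The number $1+q+kq$ is coprime to $q+1$, and modulo this number $1+kq+k^2q^2\equiv1+q+q^2$. So it divides $1+q+q^2$. This excludes $k=q^3$ by size. It also excludes $k=1$, because $4(1+q+q^2)=(2q+1)^2+3$ and $2q+1>3$. Hence $k=q$, $N=q^3+1$ and $\dim U=5$. ∎

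Sorting the table by dimension gives the following numbers.

| Dimension | Number of lines in a supported subspace |
|---|---|
| 2 | $q+1$ |
| 3 | $q+1$, $\ 2q+1$ |
| 4 | $q^2+q+1$, $\ (q+1)^2$ |
| 5 | $q^3+1$, $\ (q+1)(q^2+1)$, $\ (q+1)(q^2+q+1)$, $\ q^4+q+1$ |
| 6 | $(q+1)(q^4+1)$, $\ (q+1)(q^4+q^2+1)$ |
| 7 | $(q+1)(q^8+q^4+1)$ |

This proves (4d), (5d), (6d) and (To). Any subspace $U$ contains the same lines as the supported subspace spanned by $\mathcal L(U)$, which gives (Pl), (Sd) and (4d′). Property (Pt) is part of (N1). Theorem A is proved. ∎

## 4. Proof of Theorem B

Let $\Gamma$ consist of the members of $\mathcal L$, which we again simply call lines, and all points on them. The counts in this section follow [2, §§4–5].

**Step 1: flatness, and no triangles or quadrangles.** Three concurrent non-coplanar lines would, by (Pl), give at least $3q>2q+1$ lines in a solid. So the lines through a point $x$ span a plane $\pi_x$. By (Pl) this plane contains no other line, so there are no triangles.

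If $x,y$ are collinear, then by (Sd) the solid $\langle\pi_x,\pi_y\rangle$ contains only the $2q+1$ lines through $x$ or $y$. So there are no quadrangles.

**Step 2: no pentagons.** Let $xy,xz$ be distinct lines, and let $N\ni y$ and $M\ni z$ be lines not through $x$. We claim:

> **(∗)** $U=\langle\pi_y,\pi_z\rangle$ is a 4-space containing exactly $(q+1)^2$ lines. The solid $\langle M,N\rangle$ contains exactly $q+1$ lines, and they are pairwise disjoint.

By Step 1, $\pi_y$ meets the solid $\langle\pi_x,\pi_z\rangle\subseteq U$ only in $xy$. So $\dim U=4$ and $\pi_y\cap\pi_z=\{x\}$, and $M$ is disjoint from $\pi_y$.

Join $M$ to each of the $q+1$ lines through $y$. The resulting solids meet pairwise in the plane $\langle M,y\rangle$. This plane lies in $\langle\pi_x,\pi_z\rangle$ and misses $x$, so its only line is $M$. One of the solids is $\langle\pi_x,\pi_z\rangle$, and each of the others has at least $q+1$ lines by (Sd). Hence
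$$|\mathcal L(U)|\ge1+2q+q\cdot q=(q+1)^2.$$
By (4d′) equality holds, so $\langle M,N\rangle$ has exactly $q+1$ lines. If two of them met, these $q+1$ lines would be the lines through one point, whereas $M\cap N=\emptyset$.

This proves (∗). In particular no line meets both $M$ and $N$, so there are no pentagons.

**Step 3: conclusion.** The incidence graph has girth at least 12. So exactly $(q+1)(1+q^4+q^8)$ lines are within distance 5 of any given point. By (To), these are all the lines. The graph therefore has diameter 6 and girth 12, and $\Gamma$ is a flatly and fully embedded generalised hexagon of order $(q^3,q)$. Its span has dimension at least 7 by Proposition 5 below. Theorem C completes the proof. ∎

## 5. The dimension of the span

We keep the hypotheses of Theorem B. We know that $\Gamma$ is a flatly embedded generalised hexagon, so Lemma 1 applies.

**Lemma 4.** *Let $xy,xz$ be distinct lines. The ideal points of $U=\langle\pi_y,\pi_z\rangle$ are $x$ and the $q+1$ points where the projective line $\langle y,z\rangle$ meets the lines through $x$.*

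*Proof.* By (∗) and Lemma 1(b), $U$ has too few lines to have width 6. By Lemma 1(c), each of its lines meets a line through $x$.

The solid $\langle M,N\rangle$ in (∗) does not contain $xy$, so it meets $\pi_x$ in $\langle y,z\rangle$. Its $q+1$ disjoint lines therefore pass through the $q+1$ stated points, which are thus ideal. The lines through these points account for all $(q+1)^2$ lines of $U$, so $x$ is the only other ideal point. ∎

**Proposition 5.** *$\Gamma$ is not contained in a 6-space.*

*Proof.* Suppose $\Gamma$ lies in a 6-space $W$. Fix a line $L$ and two points $x,y$ on it, and put $\Sigma=\langle\pi_x,\pi_y\rangle$. The 4-spaces and 5-spaces of $W$ containing $\Sigma$ are the points and lines of a plane $\Pi\cong\mathrm{PG}(2,s)$.

**(i) A configuration in $\Pi$.** Choose a projective coordinate on $L$ with $x=\infty$ and $y=0$. Choose affine coordinates $(X,Y)$ on $\pi_x\setminus L$ so that the point $t\in L$ corresponds to slope $t$, and $X=0$ and $X=1$ are lines of $\Gamma$. Define points of $\Pi$ by
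$$a(u)=\langle\Sigma,\pi_{(0,u)}\rangle\quad(u\in K),\qquad c(t)=\langle\Sigma,\pi_t\rangle\quad(t\in K^*).$$
Apply Lemma 4 to $y$ and $(0,u)$. It shows that $a(u)=\langle\Sigma,\pi_{(1,u)}\rangle$, that the $s$ points $a(u)$ are distinct, and that none of them equals any $c(t)$. Applying it to $t$ and $(0,u)$ shows that
$$a(u),\ a(u+t),\ c(t)\ \text{ are three distinct points of a line of }\Pi.\tag{3}$$

**(ii) For each line $\ell$ of $\Pi$, the set $D=\{0\}\cup\{t:c(t)\in\ell\}$ is an additive group.** First suppose $\ell$ contains some $a(u)$. If $t,t'\in D$, then by (3) $\ell$ contains $a(u+t)$ and $a(u+t+t')$. So $t+t'\in D$.

In general, suppose $t,t'\in D$ but $r=t+t'\notin D$. Then $t,t',r$ are non-zero. If $c(t)=c(t')$, the first case puts every $a(u)$ on the line of $\Pi$ joining $c(t)$ and $c(r)$. That line would have $s+2$ points. So $c(t),c(t'),c(r)$ form a triangle, and by the first case no $a(u)$ lies on a side.

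Take affine coordinates on $\Pi\setminus\ell$ with origin $c(r)$ and axes through $c(t)$ and $c(t')$. Write $a(u)=(\xi(u),\eta(u))$, where both coordinates are non-zero. By (3),
$$\eta(u+t)=\eta(u),\qquad\xi(u+t')=\xi(u),\qquad\frac{\xi(u+r)}{\xi(u)}=\frac{\eta(u+r)}{\eta(u)}=:\mu(u).$$
Thus $\mu$ has periods $t$ and $t'$, and hence period $r$. With $p=\operatorname{char}K$ we get $a(0)=a(pr)=\mu(0)^p\,a(0)$. So $\mu(0)=1$ and $a(r)=a(0)$, a contradiction.

**(iii) Some hyperplane $H$ of $W$ contains $\pi_z$ for all $z\in L$.** Let $g$ generate $K^*$, and let $\ell$ be a line of $\Pi$ through $c(1)$ and $c(g)$. Interchanging $x$ and $y$ in (ii) shows that $\{0\}\cup\{t^{-1}:0\ne t\in D\}$ is also an additive group. For distinct non-zero $u,v\in D$, Hua's identity gives
$$u^2/v=u-\big(u^{-1}-(u-v)^{-1}\big)^{-1}\in D.$$
Starting from $1,g\in D$, we obtain every power of $g$. So $D=K$, and we take $H$ to be the 5-space $\ell$.

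**(iv) The contradiction.** A line opposite $L$ has a point $v$ in $H$. Let $v,vw,w,wz,z,L$ be the shortest path from $v$ to $L$. Then $w\in\pi_z\subseteq H$, so both $vw$ and $wz$ lie in $H$. Hence $\pi_w\subseteq H$.

Now repeat (i) with $z$ in the role of $x$, and with $zw$ as the line $X=0$. In the new plane $\Pi$, the line $H$ contains every $c(t)$ and some $a(u)$. By (3), it contains all $s$ points $a(u)$. Only one point of this line remains, so all the $c(t)$ coincide. A single 4-space therefore contains all $1+(q^3+1)q$ lines that meet $L$. This contradicts (4d′). ∎
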